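\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\abstand}{\vspace{1em}}
\newcommand{\proof}{{\em Proof. }}
\newcommand{\qed}{$\hfill\Box$}
\newcommand{\PG}[2]{\mbox{$\mbox{{\rm PG}}(#1,#2)$}}
\newcommand{\GF}[1]{\mbox{$\mbox{{\rm GF}}(#1)$}}
\newcommand{\Vbf}{{\bf V}}
\newcommand{\Ecal}{{\cal E}}
\newcommand{\Hcal}{{\cal H}}
\newcommand{\Kcal}{{\cal K}}
\newcommand{\Exp}{{\mathbb E}\,}

\begin{document}

\title{The Size of a Cap in \PG nq\\ and the Veronese Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical upper bounds for a cap in \PG nq have leading term $q^{n-1}$,
and the ovoids attain this value for $n=3$. We show that for $n\geq 4$ a cap
has at most $(\frac12+o(1))\,q^{n-1}$ points as $q\to\infty$, and that for all
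$q>2$ it has at most $Cq^{n-1}\sqrt{(\log n)/n}$ points, where $C$ is an
absolute constant. The internal points of the conics of the Veronese surface
yield sets in \PG4q and \PG5q which attain the coefficient $\frac12$ and have
only a vanishing proportion of the usual number of collinear triples.
\end{abstract}

\section{Introduction}

Let $F:=\GF q$, where $q$ is a power of the prime $p$, and let \PG nq,
$n\geq2$, be the projective space on $\Vbf:=F^{n+1}$. We put
\[
N:=q^{n+1},\qquad M:=q-1,
\]
and fix a non--trivial additive character $\psi$ of $F$. The standard dot
product on $\Vbf$ is written $y\cdot z$, and $y^\perp$ is the hyperplane
determined by $y\neq0$. Logarithms are natural.

A {\em cap}\/ is a set of points no three of which are collinear. The largest
size of a cap in \PG nq is denoted by $m_2(n,q)$. Equivalently, this is the
greatest length of a linear code over $F$ with $n+1$ check symbols and minimum
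distance at least four. Counting on the lines through one point of a cap gives
\begin{equation}\label{trivial}
m_2(n,q)\leq 1+\frac{q^n-1}{q-1}<\frac{N}{M^2}.
\end{equation}
Let us recall what else is known for $q>2$.

In dimension three, $m_2(3,q)=q^2+1$ by Bose \cite{bose} and Qvist
\cite{qvist}. For $n\geq4$ the problem goes back to Segre \cite{segre}. Exact
values are known in a few small spaces, such as $m_2(4,3)=20$ \cite{pell} and
$m_2(5,3)=56$ \cite{hill73}. The general upper bounds of Segre, Hill
\cite{hill78} and their successors are obtained by studying plane and solid
sections; see \cite{hirs-stor}, \cite{stv}, \cite{thas}. To the best of our
knowledge they all have the form $(1-o(1))\,q^{n-1}$, except that for prime $q$
the coefficient has been replaced with a constant slightly less than $1$.

There are also bounds designed for large $n$. The Fourier method of Meshulam
\cite{mesh}, adapted to caps in \cite{bier-edel}, gives the order $q^n/n$. The
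polynomial method \cite{clp}, \cite{elle-gijs}, \cite{blasiak} saves an
exponential factor over $q^n$, but it goes below $q^{n-1}$ only when $n$
exceeds a multiple of $\log p$. So, for given $n$ and large characteristic,
neither of them improves on (\ref{trivial}).

We shall prove that
\[
m_2(n,q)<\frac{q^{n+1}}{2(q-1)^2}+2q^2\quad(n\geq4),
\qquad\qquad
m_2(n,q)\leq C\,q^{n-1}\sqrt{\frac{\log n}{n}}\,.
\]
These are Theorems \ref{theo-half} and \ref{theo-zero}. Thus the coefficient
of $q^{n-1}$ drops to at most $\frac12$ in dimension four, and it tends to
zero with growing dimension, uniformly in $q$.

The coefficient $\frac12$ has a geometric meaning. Havlicek \cite{havl}
obtained the $12$--cap in \PG53 which carries Witt's design by replacing one
conic of the Veronese surface with its three internal points. In Theorem
\ref{theo-vero} we take instead the internal points of {\em all}\/ conics of
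the surface, for any odd $q$. This gives about $\frac12q^4$ points of \PG5q
which come close to being a cap.

\section{From $1$ to $1/2$}

In the sequel $q>2$, and $\Kcal$ is a cap of \PG nq with $k\geq1$ points. Write
$A$ for the set of the $Mk$ non--zero vectors which represent points of
$\Kcal$. For $y,z\in\Vbf$ put
\[
c(y):=\sum_{x\in A}\psi(x\cdot y),\qquad
r(z):=\#\{(x,x')\in A\times A\mid x+x'=z\}.
\]
The function $c$ records the hyperplane sections of $\Kcal$, and $r$ records
the secants through a point.

\begin{lemma}\label{lemma-basic}
The function $c$ is real and even, and the following hold true:
\begin{eqnarray}
\label{c}
&c(0)=Mk,\qquad c(y)=q\,\#(\Kcal\cap y^\perp)-k\geq-k\ \mbox{ for }y\neq0.&\\
\label{r}
&r(0)=Mk,\quad r(z)=q-2\ \mbox{ for }z\in A,\quad
r(z)\leq k\ \mbox{ for all other }z.&\\
\label{rc}
&\sum_z r(z)\,\psi(y\cdot z)=c(y)^2.&\\
\label{mom}
&\sum_y c(y)^2=NMk,\qquad \sum_y c(y)^3=NMk\,(q-2).&
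\end{eqnarray}
\end{lemma}
\proof
A point of $\Kcal$ contributes $q-1$ to $c(y)$ if it lies in $y^\perp$, and
$-1$ otherwise. This gives (\ref{c}).

Let $x+x'=z$ with $x,x'\in A$. If $z\in A$, then the cap property forces
$x=tz$ with $t\neq0,1$. If $z\notin A\cup\{0\}$, then $Fx$, $Fx'$, $Fz$ are
distinct collinear points. The line joining $Fz$ with $Fx$ carries at most one
further point of $\Kcal$, so the point $Fx$ determines $Fx'$, and then it
determines the vectors $x$ and $x'$. Hence (\ref{r}) holds.

Formula (\ref{rc}) is clear. By the orthogonality of characters, the two sums
in (\ref{mom}) equal $Nr(0)$ and $N\sum_{z\in A}r(-z)$, respectively.
\qed

\abstand
\noindent
The second formula in (\ref{mom}) forces some hyperplanes to contain few
points of $\Kcal$. We build a test function from these hyperplanes and apply
it to (\ref{r}).

\begin{theo}\label{theo-half}
If $q>2$ and $n\geq4$, then
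\[
m_2(n,q)<\frac{q^{n+1}}{2(q-1)^2}+2q^2 .
\]
\end{theo}
\proof
Put $k_0:=N/(2M^2)$. We may assume $k\geq k_0$. Then $k>q-2$, and
\begin{equation}\label{eps}
\varepsilon:=\frac{N(q-2)}{M^2k^2}\leq\frac{4M^2(q-2)}{N}\leq\frac{4}{q^2}<1,
\end{equation}
since $N\geq q^5$. So $G:=M^2k^2-N(q-2)=M^2k^2(1-\varepsilon)$ is positive. Let
\[
B_j:=\sum_{c(y)<0}|c(y)|^j\qquad(j=2,3,4).
\]
By (\ref{mom}), $\sum_{y\neq0}c(y)^3=-MkG$. Together with (\ref{c}) and
(\ref{mom}) this yields
\begin{equation}\label{B}
B_2\leq NMk,\qquad B_3\geq MkG,\qquad B_4\leq kB_3 .
\end{equation}
Define $v(y):=c(y)^2$ if $c(y)<0$, and $v(y):=0$ otherwise. Since $v$ is even,
the function $u(z):=\sum_yv(y)\psi(y\cdot z)$ is real. It satisfies
\[
u(0)=B_2,\qquad \sum_{z\in A}u(z)=-B_3,\qquad \sum_zu(z)^2=NB_4 .
\]
We estimate $\sum_zr(z)u(z)^2$ in two ways. By (\ref{rc}),
\begin{equation}\label{lower}
\sum_zr(z)u(z)^2=\sum_{y,y'}v(y)v(y')\,c(y+y')^2\geq M^2k^2B_4 ,
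\end{equation}
because all terms are non--negative and we may keep just those with $y'=-y$.
On the other hand, (\ref{r}) and the Cauchy--Schwarz inequality give
\begin{eqnarray*}
\sum_zr(z)u(z)^2
&\leq&k\sum_zu(z)^2+(q-2)k\,u(0)^2-(k-q+2)\sum_{z\in A}u(z)^2\\
&\leq&kNB_4+(q-2)kB_2^2-(k-q+2)\frac{B_3^2}{Mk}\,.
\end{eqnarray*}
Comparing with (\ref{lower}) we obtain
\[
k(N-M^2k)\,B_4\geq(k-q+2)\frac{B_3^2}{Mk}-(q-2)kB_2^2 .
\]
Here $N-M^2k>0$ by (\ref{trivial}). Divide by $B_3$ and use (\ref{B}):
\begin{eqnarray*}
k^2(N-M^2k)&\geq&(k-q+2)\,G-\frac{(q-2)Mk^2N^2}{G}\\
&\geq&M^2k^3-(q-2)M^2k^2-(q-2)kN-\frac{(q-2)N^2}{M(1-\varepsilon)}\,.
\end{eqnarray*}
After division by $2M^2k^2$ this reads
\[
k\leq k_0+\frac{q-2}{2}+(q-2)\frac{k_0}{k}
+\frac{2M(q-2)}{1-\varepsilon}\Bigl(\frac{k_0}{k}\Bigr)^2 .
\]
Finally, $k\geq k_0$ and (\ref{eps}) imply
\[
k\leq k_0+\frac32(q-2)+\frac{2q^2(q-1)}{q+2}
=k_0+2q^2+\frac32(q-2)-\frac{6q^2}{q+2}<k_0+2q^2 .
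\]
\qed

\begin{remark}
{\em
In particular, $m_2(4,q)\leq\frac12q^3+O(q^2)$, and the bound of Theorem
\ref{theo-half} is less than $q^3-q^2$ for $n=4$ and all $q\geq9$. The
dimension enters through the contribution of the zero vector, which produces
the term $2q^2$. For $n=3$ this is of the same order as the main term, as it
must be in view of the ovoids. For $q=2$ the main term equals $2^n$, which is
the exact value of $m_2(n,2)$.
}
\end{remark}

\begin{remark}
{\em
Inequality (\ref{lower}) expresses that a product of positive definite
functions is positive definite. This is the principle behind the Krein
conditions for association schemes; cf., e.g., \cite{cgs}. The use of the
third moment (\ref{mom}) is the first step of Meshulam's argument
\cite{mesh}.
}
\end{remark}

\noindent
Now let $q$ be odd, and regard \PG5q as the projective space on the quadratic
forms in three variables over $F$. The squares of the linear forms constitute
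the Veronese surface; see \cite[Chapter 25]{hirs-thas}. For each point $P$ of
\PG2q, the forms which are singular at $P$ comprise a plane $\Ecal_P$ meeting
the surface in a conic $\Gamma_P$. The tangent of $\Gamma_P$ at $l^2$ consists
of the multiples of $l$ in $\Ecal_P$. So the set $\Delta_P$ of internal points
of $\Gamma_P$ consists of those forms in $\Ecal_P$ which are irreducible over
$F$. Such a form splits over \GF{q^2} into two conjugate lines, and $P$ is its
only zero in \PG2q. Write $\Delta$ for the union of all sets $\Delta_P$.

\begin{theo}\label{theo-vero}
The set $\Delta$ has $(q^4-q)/2$ points, and any three collinear points of
$\Delta$ lie in a common plane $\Ecal_P$. There is a hyperplane $\Hcal$ which
contains no plane $\Ecal_P$ and meets $\Delta$ in $(q^3-q)/2$ points.
\end{theo}
\proof
The $q^2+q+1$ sets $\Delta_P$ are mutually disjoint, and each has $q(q-1)/2$
points. This gives $\#\Delta$.

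Let $Q\in\Delta_P$ and $Q'\in\Delta_{P'}$ be distinct. If $P=P'$, then the line
joining them lies in $\Ecal_P$. Otherwise write $Q=l\,\overline l$ and
$Q'=l'\,\overline{l'}$, up to scalar factors. The only point of \PG2q on $l$ or
$\overline l$ is $P$, and likewise for $P'$. Hence the points
\[
l\cap l',\quad \overline l\cap\overline{l'},\quad
l\cap\overline{l'},\quad \overline l\cap l'
\]
form a quadrangle of \PG2{q^2}. The singular members of the pencil spanned by
$Q$ and $Q'$ are the three pairs of opposite sides of this quadrangle. Each
side of the third pair joins two conjugate points, so it is defined over $F$.
Thus the pencil contains no third point of $\Delta$.

Finally, choose $\Hcal$ so that its pre--image under $l\mapsto l^2$ is a
non--degenerate conic of the dual plane. Then $\Hcal\cap\Ecal_P$ is an external
line of $\Gamma_P$ for $q(q-1)/2$ points $P$, a bisecant for $q(q+1)/2$ points
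$P$, and a tangent for the others. Such lines carry $(q+1)/2$, $(q-1)/2$, and
$0$ internal points, respectively. The total is $(q^3-q)/2$.
\qed

\begin{remark}
{\em
For $n=5$ and $n=4$ the sets $\Delta$ and $\Delta\cap\Hcal$ have
$(\frac12+o(1))\,q^{n-1}$ points. By Theorem \ref{theo-vero}, they have only
$O(q^{2n-3})$ collinear triples, whereas for a random set of that size the
number is of order $q^{2n-2}$. So, in these two dimensions, an argument which
lowers the coefficient $\frac12$ has to distinguish between few collinear
triples and none at all. We do not claim that there are caps of this size. For
$q=3$ the sets $\Delta_P$ are the diagonal triangles used in \cite{havl}.
}
\end{remark}

\section{From $1/2$ to $0$}

The proof of Theorem \ref{theo-half} shows that $r$ must somewhere be about
twice its mean value or more, whereas (\ref{r}) bounds $r$ from above. In high
dimension there is room to superimpose many independent copies of this effect.
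We do so by means of entropy.

All random variables below take values in $\Vbf$. We write $H$ for Shannon
entropy, and use only Jensen's inequality, Gibbs' inequality, and the fact
that conditioning does not increase entropy; see \cite[Chapter 2]{cove-thom}.
Given a pair $(S,Y)$ of random variables, put $S':=S+Y$. Denote the law of $Y$
by $\pi(\cdot)$, and its conditional laws given $S$ and given $S'$ by
$\pi(\cdot\mid S)$ and $\pi(\cdot\mid S')$. The random variables
\[
\rho:=\frac{\pi(Y)}{\pi(Y\mid S)},\qquad
\rho':=\frac{\pi(Y)}{\pi(Y\mid S')}
\]
satisfy $\Exp\rho\leq1$ and $\Exp\rho'\leq1$. Indeed, $\Exp\rho$ is the sum of
$\Pr(S=s)\,\pi(y)$ over the support of $(S,Y)$, and similarly for $\rho'$.

\begin{lemma}\label{lemma-ent}
Let $t\geq1$. Let $S_2,\ldots,S_t$ be copies of $S$ and $S_2',\ldots,S_t'$
copies of $S'$, all independent of each other and of $(S,Y)$. Put
\[
U:=S+S_2+\cdots+S_t+S_2'+\cdots+S_t' .
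\]
If\/ $t^{1/4}\,\Exp(\rho\rho')^{1/4}\leq1$, then
\[
H(Y\mid U)+H(Y\mid U+Y)\geq H(Y\mid S)+H(Y\mid S')+\log t-4\log4 .
\]
\end{lemma}
\proof
Put $T:=S+S_2+\cdots+S_t$. As $U-T$ is independent of $(Y,T)$, we have
$H(Y\mid U)\geq H(Y\mid T)$. To estimate the latter, take independent copies
$(S_j,Y_j)$, $j=1,\ldots,t$, of $(S,Y)$, where $(S_1,Y_1)=(S,Y)$. Let $I$ be an
independent index, uniform on $\{1,\ldots,t\}$. By symmetry, $(Y_I,T)$ has the
same law as $(Y,T)$. Hence
\begin{eqnarray*}
H(Y\mid T)&\geq&H(Y_I\mid S_1,\ldots,S_t)
\;=\;-\Exp\log\Bigl(\frac1t\sum_{j=1}^t\pi(Y_1\mid S_j)\Bigr)\\
&\geq&-\Exp\log\frac{\pi(Y\mid S)+(t-1)\pi(Y)}{t}\,.
\end{eqnarray*}
The equality uses symmetry once more. The last step is Jensen's inequality for
the average over $S_2,\ldots,S_t$. Thus
\[
H(Y\mid U)\geq H(Y\mid S)+\log t-\Exp\log(1+t\rho).
\]
Since $U+Y=(S'+S_2'+\cdots+S_t')+(S_2+\cdots+S_t)$, the same argument applies
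to the pair $(S',Y)$ and gives
\[
H(Y\mid U+Y)\geq H(Y\mid S')+\log t-\Exp\log(1+t\rho').
\]
We add these inequalities and observe that
$(1+t\rho)(1+t\rho')\leq t\,(1+\rho+\rho'+t\rho\rho')$. It remains to note that
\[
\Exp\log(1+\rho+\rho'+t\rho\rho')\leq
4\log\Exp\bigl(1+\rho^{1/4}+\rho'^{1/4}+(t\rho\rho')^{1/4}\bigr)\leq4\log4 .
\]
\qed

\abstand
\noindent
To dispose of fields which are small in comparison with $n$, we quote the
theorem of Ellenberg and Gijswijt \cite{elle-gijs} in the following form
\cite[Section 4]{blasiak}. Suppose that $x_i,y_i,z_i\in\GF p^d$,
$i=1,\ldots,k$, are such that $x_i+y_j+z_l=0$ holds precisely when $i=j=l$.
Then
\begin{equation}\label{EG}
k\leq3\,(0.95\,p)^d .
\end{equation}

\begin{theo}\label{theo-zero}
There is an absolute constant $C$ such that, for all $q>2$ and all $n\geq2$,
\[
m_2(n,q)\leq C\,q^{n-1}\sqrt{\frac{\log n}{n}}\,.
\]
\end{theo}
\proof
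Define $L:=N/(M^2k)$. Then $L>1$ by (\ref{trivial}), and
$k\leq\frac94q^{n-1}/L$. So it suffices to bound $L$ from below by a constant
multiple of $\sqrt{n/\log n}$, and we may assume that $n$ exceeds any given
absolute constant.

Choose vectors $x_1,\ldots,x_k$ representing the points of $\Kcal$, and
$\lambda\in F\setminus\{0,-1\}$. The triples
$(x_i,\lambda x_i,-(1+\lambda)x_i)$ satisfy the hypothesis of (\ref{EG}), with
$p^d=N$ and $d\geq n+1$. Hence $k\leq3Ne^{-n/20}$. If $\log q\leq n/100$, this
gives $k\leq3q^{n-1}e^{-3n/100}$, and we are done. From now on we assume
\begin{equation}\label{range}
n\mbox{ is large},\qquad q\geq e^{n/100},\qquad L\leq\sqrt n .
\end{equation}
In particular, $k\geq q^{n-1}/\sqrt n$. For functions on $\Vbf$ we use the
convolution $(f*f')(s):=\sum_yf(y)f'(s-y)$ and the norm
$\|f\|^2:=\sum_sf(s)^2$. There are five steps.

\abstand
\noindent
{\em 1. A weight function.} Put $a(y):=c(y)/(Mk)$. By (\ref{c}), (\ref{mom}),
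and (\ref{range}),
\[
a(y)\geq-\frac1M,\qquad
\sum_{y\neq0}a(y)^2=ML-1,\qquad
\sum_{y\neq0}a(y)^3=-1+\frac{L(q-2)}{k}\leq-\frac34 .
\]
Let $\theta:=1/(4ML)$ and $D:=\{y\mid a(y)\leq-\theta\}$. Then
\[
\#D\leq16M^3L^3\leq q^4 .
\]
The vectors $y$ with $|a(y)|<\theta$ contribute at most $\frac14$ to
$\sum|a(y)|^3$, whence $\sum_{y\in D}|a(y)|^3\geq\frac12$. So there is a
constant $\beta\in(0,1]$ such that the even function $v$, equal to $\beta a^2$
on $D$ and to zero elsewhere, satisfies
\begin{equation}\label{v}
\sum_yv(y)a(y)=-\frac12,\qquad 0\leq v\leq\frac1{M^2}\,.
\end{equation}
Write $v_j$ for the $j$--fold convolution power of $v$, and put
$Z_j:=\|v_j\|^2$. The support of $v_j$ has at most $q^{4j}$ elements. With
$u(z):=\sum_yv(y)\psi(y\cdot z)$ we have $Z_j=N^{-1}\sum_zu(z)^{2j}$. By
(\ref{v}), the mean value of $u$ on $A$ is $-\frac12$. Also $\#A/N=1/(ML)$, and
$v\leq a^2\leq|a|/M$ on $D$. Therefore
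\begin{equation}\label{Z}
Z_j\geq\frac{4^{-j}}{ML}\,,\qquad\qquad
Z_1\leq\frac1M\sum_yv(y)|a(y)|=\frac1{2M}\,.
\end{equation}

\abstand
\noindent
{\em 2. The bound coming from the secants.} Let $f,f'$ be non--negative
functions on $\Vbf$, each supported on at most $q^n$ vectors. We claim that
\begin{equation}\label{op}
\sum_{s,y}f(s)\,v(y)\,f'(s+y)\leq2L\,\|f\|\,\|f'\| .
\end{equation}
By (\ref{rc}) and Fourier inversion,
\[
g(z):=\sum_{y\neq0}a(y)^2\psi(y\cdot z)=\frac{N\,r(z)}{M^2k^2}-1 .
\]
So (\ref{r}) and $k\geq q-2$ give $|g(z)|\leq L$ for $z\neq0$, and
$0\leq g(0)\leq ML$. Put $\hat f(z):=\sum_sf(s)\psi(s\cdot z)$. As $v(0)=0$ and
$v\leq a^2$, the left side of (\ref{op}) is at most
\[
\sum_s\sum_{y\neq0}f(s)\,a(y)^2f'(s+y)
=\frac1N\sum_zg(z)\,\hat f(z)\,\overline{\hat{f'}(z)} .
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the terms with
$z\neq0$ contribute at most $L\|f\|\|f'\|$. The term $z=0$ contributes at most
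$MLq^nN^{-1}\|f\|\|f'\|\leq L\|f\|\|f'\|$. This proves (\ref{op}). Taking
$f=v_j$ and $f'=v_{j+1}$ we obtain
\begin{equation}\label{growth}
Z_{j+1}\leq4L^2Z_j\qquad\mbox{whenever }4(j+1)\leq n .
\end{equation}

We need (\ref{op}) in terms of entropy too. Let $(S,Y)$ be any random pair with
$Y\in D$. Denote its law by $\mu$, and the laws of $S$ and $S'=S+Y$ by $\sigma$
and $\sigma'$. Define
\[
R:=\frac{v(Y)\sqrt{\sigma(S)\,\sigma'(S')}}{\mu(S,Y)}
=\frac{v(Y)}{\sqrt{\pi(Y\mid S)\,\pi(Y\mid S')}}
\]
and
\begin{equation}\label{Phi}
\Phi(S,Y):=\Exp\log R=\frac12H(Y\mid S)+\frac12H(Y\mid S')+\Exp\log v(Y).
\end{equation}
If $S$ and $S'$ each take at most $q^n$ values, then (\ref{op}), applied to
$\sqrt\sigma$ and $\sqrt{\sigma'}$, and Jensen's inequality give
\begin{equation}\label{Phi-up}
\Exp R\leq2L,\qquad \Phi(S,Y)\leq\log(2L).
\end{equation}

\abstand
\noindent
{\em 3. A pair for which $\Phi$ is bounded below.} Put $J:=\lceil\log n\rceil$.
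By (\ref{Z}), $Z_{J+1}/Z_1\geq4^{-J}/(2L)$. Since $2L\leq n\leq e^J$, there is
an index $i$ with $1\leq i\leq J$ and
\[
\frac{Z_{i+1}}{Z_i}\geq\frac1{4e}\geq\frac1{16}\,.
\]
From now on let $(S,Y)$ have the law
\[
\mu(s,y):=\frac{v_i(s)\,v(y)\,v_{i+1}(s+y)}{Z_{i+1}}\,.
\]
These numbers sum to $1$, because $v_i*v=v_{i+1}$. The values of $S$ and $S'$
are sums of $i$ and $i+1$ elements of $D$, respectively. Gibbs' inequality,
applied to the probability distributions $v_i^2/Z_i$ and $v_{i+1}^2/Z_{i+1}$,
yields
\begin{eqnarray}
\Phi(S,Y)&=&\log Z_{i+1}+\frac12\,\Exp\log\frac{\sigma(S)}{v_i(S)^2}
+\frac12\,\Exp\log\frac{\sigma'(S')}{v_{i+1}(S')^2}\nonumber\\
&\geq&\log Z_{i+1}-\frac12\log Z_i-\frac12\log Z_{i+1}\;\geq\;-\log4 .
\label{Phi-low}
\end{eqnarray}

\abstand
\noindent
{\em 4. The hypothesis of Lemma \ref{lemma-ent}.} As $v_i$ is even, the law of
$Y$ is
\[
\pi(y)=\frac{v(y)\,v_{2i+1}(y)}{Z_{i+1}}\,.
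\]
By (\ref{v}), (\ref{growth}), and (\ref{Z}), in this order,
\[
\Exp\frac{\pi(Y)}{v(Y)}
=\frac{\sum_yv(y)\,v_{2i+1}(y)^2}{Z_{i+1}^2}
\leq\frac{Z_{2i+1}}{M^2Z_{i+1}^2}
\leq\frac{(4L^2)^i}{M^2Z_{i+1}}
\leq\frac{4L\,(16L^2)^i}{M}\,.
\]
The last numerator is at most $(16n)^{J+1}=e^{O(\log^2n)}$. So (\ref{range})
shows that this expectation is at most $q^{-1/2}$. Now
\[
\sqrt{\rho\rho'}=\frac{\pi(Y)}{v(Y)}\,R .
\]
Hence the Cauchy--Schwarz inequality and (\ref{Phi-up}) give
\[
\Exp(\rho\rho')^{1/4}\leq\bigl(2Lq^{-1/2}\bigr)^{1/2}.
\]
For every $t\leq n$ we have $4L^2t\leq4n^2\leq q$, and consequently
$t^{1/4}\,\Exp(\rho\rho')^{1/4}\leq1$.

\abstand
\noindent
{\em 5. Superposition.} Put $t:=\lfloor n/(8J+8)\rfloor$, and define $U$ as in
Lemma \ref{lemma-ent}. By that lemma, (\ref{Phi}), and (\ref{Phi-low}),
\[
\Phi(U,Y)\geq\Phi(S,Y)+\frac12\log t-2\log4\geq\log\frac{\sqrt t}{64}\,.
\]
Each of $U$ and $U+Y$ is a sum of a fixed number, at most $2t(J+1)$, of
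elements of $D$. So each takes at most $q^{8t(J+1)}\leq q^n$ values, and
(\ref{Phi-up}) applies to the pair $(U,Y)$. We conclude that
\[
L\geq\frac{\sqrt t}{128}\,.
\]
Since $t$ is of order $n/\log n$, this completes the proof.
\qed

\begin{remark}
{\em
Bateman and Katz \cite{bate-katz} improved Meshulam's bound for $q=3$ by
studying the additive relations among the large Fourier coefficients of a cap.
We owe to their work the idea of looking at the convolution powers of a set
such as $D$. No structure theorem for $D$ is needed here, since (\ref{r})
bounds $g$ at every non--zero vector. The use of the entropy of one summand,
given a sum of independent variables, goes back to Kaimanovich and Vershik
\cite{kaim-vers}.
}
\end{remark}

\begin{remark}
{\em
Theorem \ref{theo-zero} fails for $q=2$, where the complement of a hyperplane
is a cap. For $q>2$ it adds nothing to (\ref{EG}) once $n$ exceeds a large
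multiple of $\log p$. Its content lies in the remaining range, which includes
every fixed dimension in large characteristic. In terms of
\[
\delta_n:=\limsup_{q\to\infty}\frac{m_2(n,q)}{q^{n-1}}
\]
we now have $\delta_2=\delta_3=1$, $\delta_n\leq\frac12$ for $n\geq4$, and
$\delta_n\to0$ as $n\to\infty$.
}
\end{remark}

\begin{remark}
{\em
Our bounds do not lower the exponent $n-1$ in any fixed dimension. The product
constructions give caps of order $q^{\lfloor2n/3\rfloor}$ \cite{edel-bier}, and
it remains open whether $\delta_n=0$ for some $n$, let alone for $n=4$.
}
\end{remark}

\end{document}
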